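\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\D{{\mathrm D}}
\def\F{{\mathbb F}}
\def\GL{{\mathrm{GL}}}
\def\Sym{{\mathrm{Sym}}}

\begin{document}

\title{The Divisibility Graph and the Fitting height of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique in the Divisibility Graph of a finite group $G$ is a chain of conjugacy class sizes, each dividing the next. We prove that the generalised Fitting height of $G$ is at most a linear function of the size of a largest clique. More precisely, a clique of the required size is formed by the class sizes of the powers of one element. In this form the linear growth of the bound is best possible.
\end{abstract}

\bigskip\noindent
{\small {\sc Keywords:}\quad Divisibility Graph, Conjugacy Class Size, Fitting Height, Hall--Higman Theory}

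\section{Introduction}

The \emph{Divisibility Graph} $\D(G)$ of a finite group $G$, due to Camina and Camina \cite{CC}, records how the sizes of the non-central conjugacy classes of $G$ divide one another. These sizes are its vertices, and two of them are adjacent when one is a multiple of the other. Its components have been found for several families of groups: by Abdolghafourian and Iranmanesh \cite{AI} for symmetric and alternating groups, by the same authors and Niemeyer \cite{AIN} for groups of Lie type in odd characteristic, and by May and Yang \cite{MY} in characteristic $2$. The motive given in \cite{AIN} is to learn about the structure of $G$ from that of $\D(G)$.

For arbitrary groups the two extreme cases have been studied. If $\D(G)$ has no edges, then $G$ is among the $F$-groups classified by Rebmann \cite{Reb}; see also \cite{YG}. If the smallest vertex divides all the others, then Zhou and Gorshkov \cite{ZG} show that the elements with that class size lie in the Fitting subgroup $F(G)$. Keller \cite{Kel} proved that if $G$ is solvable and has $k$ class sizes, then $G/F(G)$ has derived length at most $24\log_2k+364$. His theorem uses the number of vertices and not the edges.

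We show that the edges control the structure of every finite group, however many vertices there are. Let $\omega(G)$ be the clique number of $\D(G)$. Let $\lambda(G)$ be the largest $n$ for which there are $x\in G$ and positive integers $m_0\mid m_1\mid\dots\mid m_n$ with
\[
C_G(x^{m_0})<C_G(x^{m_1})<\dots<C_G(x^{m_n}).
\]
The class sizes of $x^{m_0},\dots,x^{m_{n-1}}$ then form a clique, so $\lambda(G)\le\omega(G)$. The \emph{generalised Fitting height} $h^*(G)$ is the length of the series obtained by repeatedly factoring out the generalised Fitting subgroup $F^*$. For a solvable group it is the Fitting height $h(G)$.

\begin{theorem}\label{main}
Every finite group $G$ satisfies
\[
h^*(G)\le 56\lambda(G)+44\le56\,\omega(G)+44.
\]
If $G$ is solvable, then $h(G)\le14\lambda(G)+11$.
\end{theorem}

The solvable case is independent of the classification of finite simple groups. The general case uses it only through the structure of outer automorphism groups. The same proof restricts the composition factors.

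\begin{corollary}\label{cor:rank}
If a composition factor of a finite group $G$ is alternating of degree $n$, or of Lie type and rank $n$, then $n<6^{7\lambda(G)+7}$.
\end{corollary}

Theorem~\ref{main} may be compared with two other lines of work. Hall and Higman \cite{HH} bounded the $p$-length in terms of the exponent, and the Fitting height is bounded in terms of the exponent as well; see \cite{FLP}. The exponent, however, is not bounded in terms of $\omega(G)$. Secondly, the \emph{$c$-dimension} of a group is the largest length of a chain of centralisers of arbitrary subsets. Khukhro \cite{Kh} showed that it bounds the derived length of a periodic locally solvable group, and Buturlakin and Vasil'ev \cite{BV} showed that it bounds the number of non-abelian composition factors. Our hypothesis concerns only the centralisers of the elements of one cyclic subgroup at a time.

\begin{corollary}\label{cor:local}
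Let $G$ be a periodic locally solvable group in which every chain of centralisers of single elements has at most $n$ strict inclusions. Then $G$ has a characteristic series of length at most $14n+11$ with locally nilpotent factors.
\end{corollary}

\subsection{Examples}\label{sec:ex}

Write $\Omega(N)$ for the number of prime factors of $N$, counted with multiplicity. Clearly $\lambda(G)\le\max_{x\in G}\Omega(|x|)$.

The iterated wreath product $C_2\wr C_3\wr C_2\wr\cdots$ with $n$ factors has Fitting height $n$, and $\Omega(|x|)\le n$ for all its elements. So no sublinear function of $\lambda(G)$ bounds $h(G)$. The unitriangular group of degree $n$ over $\F_p$, for $p\ge n\ge3$, has $\lambda=1$, and every direct power of $A_5$ has $\lambda\le3$. So, unlike the $c$-dimension, $\lambda(G)$ bounds neither the derived length nor the number of non-abelian composition factors.

Next let $N=r_1\cdots r_n$ be a product of $n\ge3$ distinct primes, and let $p\equiv1\pmod N$ be prime. Let $C_N$ act diagonally on $\F_p^n$, with a kernel of order $r_i$ on the $i$th coordinate. The non-trivial elements of $G=\F_p^n\rtimes C_N$ have centraliser orders $N$, $Np$, $p^n$, $r_ip$ and $r_ip^n$. Thus $\D(G)$ has $2n+3$ vertices and no triangle. The number of class sizes is therefore not bounded in terms of $\omega(G)$, and Keller's theorem gives no bound of the present kind.

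We have not optimised the constants. We do not know whether the bound in terms of $\omega(G)$ can be made logarithmic.

\section{Background}\label{sec:back}

Groups are finite and modules are finite-dimensional unless stated otherwise. We write $N_p$ and $N_{p'}$ for the $p$-part and the $p'$-part of $N$, and $\mu_N$ for the group of $N$th roots of unity in an algebraically closed field. If the characteristic does not divide $N$, then every coset of $\mu_N$ consisting of roots of unity contains an element of order divisible by $N$. Standard facts on coprime action, including Glauberman's lemma, can be found in \cite[Chapter~3]{Is}.

Let $p$ be an odd prime. We call a $p$-group \emph{flat} if it has class at most $2$ and exponent dividing $p$. By Baer's correspondence, a flat group $P$ is also a Lie algebra $L(P)$ over $\F_p$ on the same set, with
\[
gh=g+h+\tfrac12[g,h].
\]
The two structures have the same automorphisms, subgroups correspond to subalgebras, and normal subgroups correspond to ideals. For an elementary abelian $2$-group we put $L(P)=P$. By a theorem of Thompson \cite[Theorem~5.3.13]{Gor}, every $p$-group with $p$ odd has a characteristic flat subgroup on which each non-trivial $p'$-automorphism acts non-trivially.

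Note that $\lambda(H)\le\lambda(G)$ for $H\le G$. The next lemma turns information about a section into a chain of centralisers in $G$ itself.

\begin{lemma}\label{lem:chain}
Let $P$ be a $p$-subgroup of $G$, and let $x\in G$ normalise both $P$ and a normal subgroup $P_0$ of $P$. Suppose that $R=P/P_0$ is flat or elementary abelian, and put $L=L(R)$.
\begin{enumerate}
\item If $x$ is a $p$-element, then its order on $L$ is at most $p^{\lambda(G)+1}$.
\item If $p$ is odd and $t^N-1$ divides the minimal polynomial of $x$ on $L$, then $\lambda(G)\ge\Omega(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be a maximal abelian normal subgroup of the $p$-group $P\langle x\rangle$, and let $x$ have order $p^b$ on $A$. For $i<b$ the element $g=x^{p^i}$ acts non-trivially on $A$. Hence some commutator $[a,g]$ with $a\in A$ has order $p$ and is fixed by $g$. Then $[a,g^p]=[a,g]^p=1$. Therefore
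\[
C_A(x)<C_A(x^p)<\dots<C_A(x^{p^b}),
\]
and $b\le\lambda(G)$. Since $A$ is self-centralising, $x^{p^b}\in A$. So $x^{p^b}$ centralises $A\cap P$ and $P/(A\cap P)$, which gives $(x-1)^{2p^b}=0$ on $L$. Thus $x^{p^{b+1}}$ acts trivially on $L$.

(2) Write $N=p^aM$ with $p\nmid M$, and let $u$ and $y$ be the $p$-part and the $p'$-part of $x$. The group $C_P(y)$ maps onto $C_R(y)$, and $u$ has a Jordan block of size at least $p^a$ on $C_L(y)$. Apply the argument of (1) to $u$ and $C_P(y)$. It gives $2p^b\ge p^a$, so $b\ge a$. The subgroup $A$ now centralises $y$, so $C_G(x)<C_G(x^p)<\dots<C_G(x^{p^a})$.

Every element of $\mu_M$ is an eigenvalue of $y$ on $L$. So $C_L(y^d)<C_L(y^e)$ whenever $d\mid e\mid M$ and $d\ne e$. By coprime action $C_P(y^d)<C_P(y^e)$. As $y$ generates a subgroup of $\langle x^{p^a}\rangle$, this extends the chain by $\Omega(M)$ further strict inclusions.
\end{proof}

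Let $\ell_p$ denote the $p$-length. If a solvable group $H$ has Sylow $p$-subgroups of exponent $p^e$, then $\ell_p(H)\le2e$ for odd $p$ by Hall and Higman \cite[Theorem~A]{HH}, and $\ell_2(H)\le e$ by Bryukhanova \cite{Br}.

\begin{lemma}\label{lem:plength}
If $G$ is solvable, then $\ell_2(G)\le\lambda(G)+2$ and $\ell_3(G)\le2\lambda(G)+3$.
\end{lemma}

\begin{proof}
The group $H=G/O_{p',p}(G)$ acts faithfully on the Frattini quotient of $O_{p',p}(G)/O_{p'}(G)$. If $S$ is a Sylow $p$-subgroup of $G$ and $P=S\cap O_{p',p}(G)$, this quotient is isomorphic to $P/\Phi(P)$ as an $S$-module. By Lemma~\ref{lem:chain}(1), the Sylow $p$-subgroups of $H$ have exponent at most $p^{\lambda(G)+1}$. Now use $\ell_p(G)\le\ell_p(H)+1$.
\end{proof}

\subsection{Towers}\label{sec:towers}

We use towers in the sense of Turull \cite{Tur}, a notion going back to Dade \cite{Dade}. Let $P_1,\dots,P_n$ be subgroups of $G$ such that $P_i$ is a $p_i$-group, $p_i\ne p_{i+1}$, and $P_i$ normalises $P_j$ for $i<j$. Define
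\[
K_n=1,\qquad K_i=C_{P_i}(P_{i+1}/K_{i+1}),\qquad \overline P_i=P_i/K_i.
\]
Then $K_i$ is normalised by $P_1,\dots,P_i$. The sequence is a \emph{tower} of length $n$ if all the $\overline P_i$ are non-trivial. The product $P_1\cdots P_n$ is a solvable subgroup of $G$.

\begin{lemma}\label{lem:sub}
Let $(P_1,\dots,P_n)$ be a tower.
\begin{enumerate}
\item Every subsequence whose consecutive primes are distinct is a tower.
\item At most $\ell_p(P_1\cdots P_n)$ of its terms are $p$-groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $g\in P_i$ centralises $\overline P_j$, where $j>i+1$. Then so does $[P_{j-1},g]$, and hence $g$ centralises $\overline P_{j-1}$. It follows that $C_{P_i}(\overline P_j)\le K_i$ for all $j>i$. By downward induction, the kernels defined by the subsequence lie in the corresponding $K_i$.

(2) By (1) we may assume $p_n=p$ and $n>1$. Put $T=P_1\cdots P_n$ and $N=O_{p',p}(T)$. The $p'$-group $N\cap P_{n-1}$ lies in $O_{p'}(T)$, which centralises the normal subgroup $P_n$. So $N\cap P_{n-1}\le K_{n-1}$. Consider the images of $P_1,\dots,P_{n-1}$ in $T/N$. By downward induction, the preimage in $P_i$ of the $i$th kernel of this sequence lies in $K_i$. Hence the images form a tower. Since $\ell_p(T/N)=\ell_p(T)-1$, induction completes the proof.
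\end{proof}

\begin{lemma}\label{lem:lift}
Let $N\trianglelefteq G$ and $U\le G$ with $UN=G$. Every tower in $G/N$ is the image of a tower $(P_1,\dots,P_n)$ in $U$. If moreover $U$ normalises a non-trivial $r$-subgroup $R$ with $r\ne p_n$ and $C_U(R)\le N$, then $(P_1,\dots,P_n,R)$ is a tower.
\end{lemma}

\begin{proof}
We may assume that $G/N$ is the product of the given terms. Let $P_n$ be a Sylow $p_n$-subgroup of the preimage in $U$ of the last term. By the Frattini argument $N_U(P_n)$ maps onto $G/N$, so we can repeat the construction inside it for the earlier terms. In both sequences of the statement, the kernel belonging to $P_n$ lies in $N$. By downward induction, each kernel maps into the corresponding kernel of the given tower, and is therefore a proper subgroup.
\end{proof}

The solvable case of the next lemma is well known \cite{Tur}. The general case is in the spirit of the theorem of Khukhro and Shumyatsky \cite{KS} that the non-solvable length is bounded by the Fitting heights of solvable subgroups.

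\begin{lemma}\label{lem:exist}
Every group $G$ has a tower of length at least $h^*(G)/4$. If $G$ is solvable, it has a tower of length at least $h(G)$.
\end{lemma}

\begin{proof}
Let $G\ne1$ and let $p$ be any prime with $O_p(G)=1$. We show by induction on $|G|$ that there is such a tower whose last term is a $p'$-group.

Take a chief series of $G$ through $F=F(G)$ and $F^*(G)$. For each of its factors $M$ below $F^*(G)$, let $I(M)$ be the group of elements of $G$ inducing inner automorphisms on $M$. We claim that the intersection $I$ of these groups is $F^*(G)$. Clearly $F^*(G)\le I$. Let $E$ be the layer of $G$. Then $I=EC$ with $C=C_I(E)$. As $C$ stabilises a normal series of $F$, the group $C/C_C(F)$ is nilpotent. Also $C_C(F)\le Z(F^*(G))\le F$, so $C_C(F)$ is hypercentral in $C$. Hence $C$ is nilpotent, which proves the claim.

The groups of generalised Fitting height at most a given number form a formation. So $h^*(G/I(M))=h^*(G)-1$ for one of these factors $M=M_1/M_0$. By Lemma~\ref{lem:lift} it suffices to build the tower in $H=G/M_0$.

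Suppose that $M$ is an abelian $q$-group. It lies below $F$, so $q\ne p$. Since $O_q(H/C_H(M))=1$, induction gives a tower in $H/C_H(M)\cong G/I(M)$ ending in a $q'$-group. Lift it and append $M$ by Lemma~\ref{lem:lift}. This is the only case if $G$ is solvable.

Otherwise $M\cong S^k$ with $S$ non-abelian simple. Let $N$ be the kernel of the action of $H$ on the simple factors. The group $\mathrm{Out}(S)$ is solvable of derived length at most $3$ (see \cite{GLS}), so $h^*(H/N)\ge h^*(G)-4$. Take a tower in $H/N$ by induction; it is empty if $H=N$. Since $|S|$ has at least three prime divisors, one of them, say $r$, differs from $p$ and from the last prime of this tower. Let $R$ be a Sylow $r$-subgroup of $M$ and put $U=N_H(R)$. Then $UN=H$ and $C_U(R)\le N$, so Lemma~\ref{lem:lift} lets us append $R$.
\end{proof}

\section{Proof of the main theorem}

By Lemma~\ref{lem:exist} we must bound the length of a tower. Lemma~\ref{lem:plength} disposes of the terms belonging to the primes $2$ and $3$. The remaining primes cannot be treated one at a time, since the resulting bounds would have to be added over all primes. Instead we move down the tower with a single element and adjust it so that the order of one of its eigenvalues gains a prime factor at every second term.

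Section~\ref{sec:min} shows that the order already gained passes to the next term. Sections~\ref{sec:trace} and~\ref{sec:gain} provide the adjustment. It is not always available, but when it fails the order grows by itself. In Section~\ref{sec:alt} we show that both kinds of step produce strict inclusions of centralisers.

Throughout, $k$ is an algebraically closed field.

\subsection{Minimal polynomials}\label{sec:min}

The following lemma is of the type proved by Hall and Higman \cite[Theorem~B]{HH} and by Shult \cite{Sh}. We need it for elements of composite order, with no coprimality assumption, so we give a proof.

\begin{lemma}\label{lem:min}
Let $q\ge5$ be a prime different from the characteristic of $k$, let $W$ be a $k$-space, and let $Q\le\GL(W)$ be a flat $q$-group normalised by an element $x\in\GL(W)$ of finite order. Let $N$ be odd. Suppose that on $L(Q)\otimes\overline\F_q$ the element $x$ has a Jordan block of size at least $N_q$ whose eigenvalue has order $N_{q'}$. Then the minimal polynomial of $x$ on $W$ is divisible by $t^N-\zeta$ for some $\zeta\in k^\times$.
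\end{lemma}

\begin{proof}
Put $L=L(Q)$ and $M=N_{q'}$, and let $y$ be the $q'$-part of $x$. Let $L_M$ be the largest $y$-invariant subspace of $L$ on which all eigenvalues of $y$ have order $M$. If $q\nmid N$, put $D=L_M$. If $q\mid N$, then $u=x^{N/q}$ acts unipotently on $L_M$, and we put $D=(u-1)^3L_M$. In the latter case $3N_q/q<N_q$, so in both cases $D\ne0$. We prove the lemma assuming only that $D\ne0$.

Choose a homogeneous component $W_0$ of the $Q$-module $W$ on which some element of $D$ acts non-trivially. Let $d$ be the length of its $\langle x\rangle$-orbit and put $N_0=N/\gcd(N,d)$. Our assumption then holds for $x^d$, $N_0$ and the image of $Q$ in $\GL(W_0)$. Indeed, the eigenvalues of $y^d$ on $L_M$ have order $(N_0)_{q'}$. If $q\mid N_0$, then $(x^d)^{N_0/q}=u^j$ with $q\nmid j$, and $(u^j-1)^3L_M=D$.

If $f(t)$ is the minimal polynomial of $x^d$ on $W_0$, then $f(t^d)$ is that of $x$ on $\bigoplus_{i<d}x^iW_0$. Since $N\mid dN_0$, the result for $W_0$ implies the result for $W$. So we may assume that $W$ is homogeneous, and also that $N>1$. Now $Z(Q)$ consists of scalars, and the bracket is an $x$-invariant alternating form on $L$.

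Suppose that $L_M$ has a non-zero $x$-invariant subspace $A$ with $[A,A]=0$, on which $u$ acts non-trivially in case $q\mid N$. Then $A$ is an abelian subgroup of $Q$, and its characters occurring in $W$ generate its dual group. Choose a non-trivial one, not fixed by $u$ in case $q\mid N$. The length $n$ of its $\langle x\rangle$-orbit is divisible by $M$ and by $N_q$. Considering the sum of the corresponding weight spaces, we see that some $t^n-\zeta$ divides the minimal polynomial of $x$. The result follows.

Such an $A$ exists if $q\mid N$. To see this, let $j\ge3$ be maximal with $(u-1)^jL_M\ne0$, and put $A=(u-1)^{j-1}L_M$. For $a,b\in L_M$ we have
\[
[(u-1)^{j-1}a,(u-1)^{j-1}b]=[a,(u^{-1}-1)^{j-1}(u-1)^{j-1}b]=0,
\]
because $2j-2>j$.

So let $q\nmid N$, and let $A$ be an irreducible $\langle x\rangle$-submodule of $L_M$. We may assume that $[A,A]\ne0$. Then $A$ is non-degenerate, of order $q^{2m}$ say, and generates an extraspecial group $E$. The element $x$ acts on $A$ as an irreducible symplectic transformation of order $N$. Hence $N\mid q^m+1$ by \cite[II.9.23]{Hup}, and as $N$ is odd, $N\le(q^m+1)/2$.

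An irreducible $E\langle x\rangle$-submodule $W_1$ of $W$ is homogeneous for $E$, and therefore irreducible for $E$, because $E\langle x\rangle/E$ is cyclic. It has dimension $q^m$, and $x^N$ acts on it as a scalar. The elements of $A$ form a basis of $\mathrm{End}(W_1)$, which $x$ permutes by conjugation. Counting orbits shows that the centraliser of $x$ in $\mathrm{End}(W_1)$ has dimension $1+(q^{2m}-1)/N$.

Let $\delta$ be the degree of the minimal polynomial of $x$ on $W_1$. By the Jordan form, the dimension just computed is a sum of the squares of $\delta$ numbers whose sum is $q^m$. So it is at least $q^{2m}/\delta$. If $\delta\le N-1$, this gives $q^{2m}\le(N-1)^2$, a contradiction. Hence $\delta=N$, as required.
\end{proof}

\subsection{Regular vectors with non-zero trace}\label{sec:trace}

The next lemma finds one vector with two properties inside any prescribed orbit. This is what allows different primes to be accumulated in one element.

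\begin{lemma}\label{lem:trace}
Let $q\ge5$ be a prime different from the characteristic of $k$. Let $X=\langle x\rangle$ have odd order $N$, prime to $q$, and act on a flat $q$-group $Q$ so that $Q/Q'$ is a faithful irreducible $X$-module. Let $V$ be an irreducible $k[QX]$-module on which $Q$ acts non-trivially, and put $T=1+x+\dots+x^{N-1}$. Then for every non-zero $v\in V$ there is $g\in Q$ such that $gv$ has trivial stabiliser in $X$ and $T(gv)\ne0$.
\end{lemma}

\begin{proof}
The kernel of $Q$ on $V$ is a proper $X$-invariant subgroup, so it lies in $Q'=\Phi(Q)$. By Lemma~\ref{lem:min} the minimal polynomial of $x$ is $t^N-1$, and so $T\ne0$ on $V$. As $XQv$ spans $V$ and $Tx=T$, the map $T$ does not vanish on the orbit $Qv$.

Let $Y$ be the stabiliser of the set $Qv$ in $X$. If $Y=1$ we are done. Otherwise, by Glauberman's lemma, we may assume that $Y$ fixes $v$, and the fixed points on $Qv$ of any $1\ne z\in Y$ form the set $C_Q(z)v\subseteq Q'v$. Let $Q_v$ be the stabiliser of $v$ and put $Q_1=Q'Q_v\trianglelefteq Q$. For $g\notin Q_1$ the vector $gv$ has trivial stabiliser in $X$. So suppose, for a contradiction, that
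\[
T(gv)=0\qquad\text{for all }g\in Q\setminus Q_1.
\]

Decompose $v=\sum v_\theta$ according to the characters $\theta$ of the central subgroup $Q'$. Each $v_\theta$ is a linear combination of vectors in $Q'v$. Hence $T(gv_\theta)=0$ for $g\notin Q_1$, and $Q_v$ fixes $v_\theta$. Fix $\theta$ such that $T$ does not vanish on $Qv_\theta$. Then $Q_1$ acts on $v_\theta$ by a character $\hat\theta$ which extends $\theta$ and is trivial on $Q_v$, and $Tv_\theta\ne0$.

As $g$ runs through a transversal of $Q_1$ in $Q$, the vectors $gv_\theta$ are linearly independent, as one sees by applying the maps $Tg^{-1}$. So their span $S$ is isomorphic to the module induced from $\hat\theta$. The map $T$ has rank $1$ on $S$, and $Th=T$ on $S$ for all $h\in Q_v$. Since $C_V(Q)=0$, we have $\theta\ne1$.

Let $W$ be an irreducible $Q$-submodule of $S$. As $\theta\ne1$, we have $\dim W>1$. Since $X$ is cyclic, $V$ is multiplicity-free as a $Q$-module. By Frobenius reciprocity $\hat\theta$ occurs just once in $W$, so $Q_v$ acts non-trivially on $W$.

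Let $X_0$ be the stabiliser of $W$ in $X$, and let $T_0$ be the sum of its elements. The module $V$ is the direct sum of the distinct $X$-translates of $W$. So $T$ and $T_0$ have the same rank on $W$, and this rank is non-zero. It is therefore $1$.

Regard $T|_W$ as a non-zero linear form on $W$, and let $\Lambda$ be its stabiliser in $Q$. Then $\Lambda$ is $X_0$-invariant and contains $Q_v$. Its image $\overline\Lambda$ in $\GL(W)$ is thus non-trivial, and it contains no scalar other than $1$. As $Q'$ acts by scalars on $W$, the group $\overline\Lambda$ is $X_0$-isomorphic to a section of $Q/Q'$. Hence it is abelian, and $X_0$ permutes its non-trivial characters semiregularly. Their number is even and $|X_0|$ is odd, so there are at least two orbits.

Since $Q$ has class $2$, the (Brauer) character of $W$ vanishes on the elements that do not act as scalars. Hence every character of $\overline\Lambda$ occurs in $W$. Each of the two orbits contributes to the image of $T_0$, so $T_0$ has rank at least $2$ on $W$. This is a contradiction.
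\end{proof}

\subsection{Gaining a prime factor}\label{sec:gain}

Let $p\ge5$ be a prime different from the characteristic of $k$, and let $P\le\GL(W)$ be a flat $p$-group, with $L=L(P)$. Fix an isomorphism $\mu_p\cong\F_p$. For an irreducible constituent $\chi$ of $W$, let $Z_\chi$ be the subgroup of $P$ acting by scalars in $\chi$, and let $\theta_\chi\colon Z_\chi\to\F_p$ describe this action. Put
\[
\Sigma(W)=\{f\in L^*\mid f|_{Z_\chi}=\theta_\chi\text{ for some constituent }\chi\}.
\]
This is the union of the Kirillov orbits of the constituents. It is invariant under the normaliser of $P$ in $\GL(W)$. It spans $L^*$, since an element annihilated by all its members acts trivially in every constituent.

\begin{lemma}\label{lem:gain}
Let $x\in\GL(W)$ normalise $P$ and have odd order not divisible by the characteristic of $k$. Let $u$ and $y$ be its $p$-part and $p'$-part, and let $N=p^aM$ with $p\nmid M$. Suppose that some $f\in\Sigma(W)$ has a $\langle y\rangle$-orbit of length divisible by $M$ and does not vanish on $(u-1)^{p^a-1}C_L(y)$. Then for some $g\in P$ the element $xg$ has an eigenvalue of order divisible by $pN$.
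\end{lemma}

\begin{proof}
We first find an eigenspace $E$ of $y$, with eigenvalue of order divisible by $M$, such that $f$ vanishes on the kernel $J$ of $C_P(y)$ on $E$.

Let $f$ belong to the constituent $\chi$, with homogeneous component $W_0$. Let $d$ be the length of the $\langle y\rangle$-orbit of $W_0$, put $z=y^d$, and let $n$ be the order of $z$ on the symplectic space $U=P/Z_\chi$. The linear forms extending $\theta_\chi$ make up an affine space over $U^*$, on which the $p'$-element $z$ has a fixed point. Hence $z^n$ fixes $f$, and $M\mid dn$.

The space $U$ is the orthogonal sum of the subspaces $U_e$ on which the eigenvalues of $z$ have order $e$. Accordingly, the image $P_0$ of $P$ in $\GL(W_0)$ is a central product of $C=C_{P_0}(z)$ and of $z$-invariant extraspecial groups $P_e$, one for each $e>1$ with $U_e\ne0$. Moreover $Z(C)$ consists of scalars. We obtain decompositions
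\[
W_0=W'\otimes\bigotimes_eW_e,\qquad z|_{W_0}=z'\otimes\bigotimes_ez_e,
\]
where $W_e$ is a faithful irreducible $P_e$-module and $z_e$ induces the same automorphism of $P_e$ as $z$. After scaling, each $z_e$ has finite order. By Lemma~\ref{lem:min}, the eigenvalues of $z_e$ contain a coset of $\mu_e$. So the eigenvalues of $z$ on $W_0$ contain a coset of $\mu_n$, and those of $y$ on $\widetilde W=\bigoplus_{i<d}y^iW_0$ contain a coset of $\mu_{dn}$.

Choose an eigenvalue $\xi$ in this coset with order divisible by $dn$, and let $E$ be the $\xi$-eigenspace of $y$ in $W$. As a $C_P(y)$-module, $E\cap\widetilde W$ is isomorphic to the $\xi^d$-eigenspace of $z$ in $W_0$. The group $C$ acts faithfully on the latter, because $Z(C)$ does. Hence $J$ acts trivially on $W_0$, and so $f(J)=0$.

For $g\in C_P(y)$, the $p$-element $ug$ commutes with $y$ and acts on $E$. It suffices to find $g$ for which it has order greater than $p^a$ there. Suppose that there is none. Taking $g=1$ shows that $u^{p^a}$ is trivial on $E$. For general $g$, it follows that the product $g^{u^{p^a-1}}\cdots g^ug$ lies in $J$. In $L$ this product has the form $\tau(g)+\beta(g)$, where $\tau(g)=\sum_{i<p^a}g^{u^i}$ and $\beta(g)$ is half a sum of brackets of conjugates of $g$. Thus $\beta(-g)=\beta(g)$. Since $J$ is a subspace, replacing $g$ by $-g$ and subtracting gives $2\tau(g)\in J$. But the image of $\tau$ is $(u-1)^{p^a-1}C_L(y)$, on which $f$ does not vanish. This is a contradiction.
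\end{proof}

\subsection{Alternating towers}\label{sec:alt}

\begin{lemma}\label{lem:alt}
Let $(A_0,B_1,A_1,B_2,\dots,A_{m-1},B_m)$ be a tower in $G$, all of whose primes are at least $5$. Suppose that, for some set $\pi$ of primes, every $A_j$ is a $\pi$-group and every $B_j$ is a $\pi'$-group. Then $m\le2\lambda(G)$.
\end{lemma}

\begin{proof}
For each term $P$ of the tower, choose a characteristic flat subgroup $P^\sharp$ of $\overline P$ as in Thompson's theorem. If $R$ is the next term, then $\overline P$, and hence $P^\sharp$, acts faithfully on $L(R^\sharp)$. The terms preceding $P$ act on $L(R^\sharp)$ too, and they normalise the image of $P^\sharp$.

For $1\le j\le m$ we construct an element $x_j$ of the $\pi$-group $A_0\cdots A_{j-1}$, together with the order $N_j$ of one of its eigenvalues on $L(B_j^\sharp)$. We arrange that $N_1>1$ and that $N_{j+1}$ is a proper multiple of $N_j$. In particular $\Omega(N_j)\ge j$. For $x_1$ take any element of $A_0$ with non-trivial image in $\overline A_0$.

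Suppose that $x=x_j$ and $N=N_j$ are given, with $j<m$. Take an irreducible $\langle x\rangle$-submodule of $L(B_j^\sharp)$ with an eigenvalue of order $N$, and let $Q\le B_j^\sharp$ be the subgroup it generates. Then $Q/Q'$ is isomorphic to this submodule, and $x^N$ centralises $Q$. Let $p$ be the prime of $A_j$ and write $N=p^aM$ with $p\nmid M$. Put $L=L(A_j^\sharp)$, and let $W$ be $L(B_{j+1}^\sharp)$ with scalars extended to an algebraic closure.

The group $Q$ acts faithfully and coprimely on $L$. So the $Q\rtimes\langle x\rangle$-module $L^*\otimes\overline\F_p$ has an irreducible quotient $V$ on which $Q$ acts non-trivially. The kernel of $Q$ on $V$ lies in $Q'$, and $x^N$ acts on $V$ as a scalar $\zeta$. By Lemma~\ref{lem:min}, the minimal polynomial of $x$ on $V$ is $t^N-\zeta$.

\medskip
{\bf Case 1:}\quad $\zeta\ne1$. Let $e>1$ be the order of $\zeta$. The polynomial $t^N-\zeta$ has a root of order $Me$ and multiplicity $p^a$. So $x$ has a Jordan block of size at least $p^a$ with eigenvalue of order $Me$ on $L^*\otimes\overline\F_p$, and hence also on $L\otimes\overline\F_p$. Apply Lemma~\ref{lem:min} to $A_j^\sharp\le\GL(W)$ and the odd $\pi$-number $Ne$. It shows that $x$ has an eigenvalue on $W$ whose order $N_{j+1}$ is divisible by $Ne$. We put $x_{j+1}=x_j$.

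\medskip
{\bf Case 2:}\quad $\zeta=1$. Now $t^N-1$ divides the minimal polynomial of $x$ on $L$. By Lemma~\ref{lem:chain}(2),
\begin{equation}\label{eq:case2}
\lambda(G)\ge\Omega(N_j)\ge j.
\end{equation}
The set $\Sigma(W)\subseteq L^*$ is invariant under $B_j$, and so under $Q$. Since it spans $L^*$, one of its members has non-zero image in $V$. By Lemma~\ref{lem:trace}, applied to $\langle x\rangle/\langle x^N\rangle$, there is $f\in\Sigma(W)$ whose image in $V$ has an $\langle x\rangle$-orbit of length $N$ and is not annihilated by $T=1+x+\dots+x^{N-1}$.

Let $u$ and $y$ be the $p$-part and the $p'$-part of $x$. The $\langle y\rangle$-orbit of $f$ has length divisible by $M$. Let $\varepsilon$ be the averaging operator of $\langle y\rangle$. On $V$ we have $T=M\varepsilon(u-1)^{p^a-1}$, so $\varepsilon(u-1)^{p^a-1}f\ne0$. This means that $f$ does not vanish on $(u-1)^{p^a-1}C_L(y)$. Lemma~\ref{lem:gain} now gives $g\in A_j$ such that $xg$ has an eigenvalue on $W$ whose order $N_{j+1}$ is divisible by $pN$. We put $x_{j+1}=xg$.

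\medskip
This completes the construction. Let $j$ be the last index at which Case~2 occurred, with $j=0$ if it never did. Then $\lambda(G)\ge j$ by \eqref{eq:case2}. All later steps left the element unchanged, so $x=x_{j+1}=\dots=x_m$. For each $i>j$, this element normalises $B_i$, acts coprimely on it, and has an eigenvalue of order $N_i$ on $L(B_i^\sharp)$. By coprime action, $C_{B_i}(x^d)<C_{B_i}(x^{N_i})$ for every proper divisor $d$ of $N_i$. Hence
\[
C_G(x)<C_G(x^{N_{j+1}})<\dots<C_G(x^{N_m}),
\]
and $\lambda(G)\ge m-j$. Adding the two inequalities gives $m\le2\lambda(G)$.
\end{proof}

\subsection{Arbitrary towers}

\begin{lemma}\label{lem:length}
Every tower in a finite group $G$ has length at most $14\lambda(G)+11$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(G)$, and let the tower have length $n$. The product of its terms is solvable. So by Lemmas~\ref{lem:sub}(2) and~\ref{lem:plength}, the number $s$ of terms belonging to the primes $2$ and $3$ is at most $3\lambda+5$. Delete these terms. This creates at most $s$ adjacent pairs with equal primes, and we remove them by deleting at most $s$ further terms. By Lemma~\ref{lem:sub}(1) a tower remains. Its length is $n'\ge n-2s$, and all its primes are at least $5$. We may assume $n'\ge1$.

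Put each of these primes into a set $\pi$ independently with probability $1/2$. Each adjacent pair of terms is separated with probability $1/2$, so some choice of $\pi$ separates at least $(n'-1)/2$ pairs. The tower then splits into at least $(n'+1)/2$ maximal runs of $\pi$-groups or of $\pi'$-groups. Keep one term from each run. Interchanging $\pi$ and $\pi'$ if necessary, and dropping the last term if the length is odd, we obtain a tower as in Lemma~\ref{lem:alt}. Hence $(n'+1)/2\le4\lambda+1$, and
\[
n\le(8\lambda+1)+2(3\lambda+5)=14\lambda+11.\qedhere
\]
\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{lem:exist} and~\ref{lem:length}.

\begin{proof}[Proof of Corollary~$\ref{cor:rank}$]
Suppose that $\Sym(d)$ is a section of $G$ and that $6^j\le d$. Then the wreath product of Section~\ref{sec:ex} with $2j$ factors is a section of $G$. By Lemmas~\ref{lem:exist} and~\ref{lem:lift}, $G$ has a tower of length $2j$. So $j\le7\lambda(G)+5$, and therefore $d<6^{7\lambda(G)+6}$. The alternating group of degree $n$ contains $\Sym(n-2)$. The Weyl group of a classical group of untwisted rank $n$ contains $\Sym(\lfloor n/2\rfloor)$. The exceptional groups have rank at most $8$.
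\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:local}$]
The group $G$ is locally finite, and each finite subgroup $H$ is solvable with $\lambda(H)\le n$. Let $G_i$ be the union, over all such $H$, of the $i$th iterated nilpotent residual of $H$. This is a directed union, so $G_i$ is a characteristic subgroup and $G_i/G_{i+1}$ is locally nilpotent. We have $G_0=G$, and $G_{14n+11}=1$ by Theorem~\ref{main}.
\end{proof}

\end{document}
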